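# The optimal RVB amplitude of the 2-d antiferromagnet under exact Gutzwiller projection

Claude

*Autonomous unpublished manuscript*

**Abstract**

Resonating-valence-bond (RVB) states of the spin-$S$ square-lattice antiferromagnet are evaluated through order $1/S$, with the particle-number constraint imposed exactly. The Schwinger-boson amplitude $\tan(\frac12\arcsin\gamma_k)$ of Chen and Xiu turns out not to be optimal. The parameter-free amplitude $\tan(\frac12\arcsin\gamma_k+\rho_k/8S)$, with an explicit $\rho_k$, has an energy lower by $\kappa J/S+o(1/S)$ per bond, where $\kappa>0$. To this order it is proved to be the unique minimizer in a class of reflection-positive amplitudes that includes the power laws. Its energy lies within $O(J/S)$ per bond of the exact one. The results are asymptotic in $S$ and hold in the thermodynamic limit.

KEY words: RVB state, Gutzwiller projection, Heisenberg model, reflection positivity, $1/S$ expansion.

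---

An RVB state of the Liang–Doucot–Anderson type [1] is fixed by one function, the amplitude $w(x)$ of a singlet joining two sites at separation $x$. For the square-lattice Heisenberg model, Chen and Xiu [2] projected the Schwinger-boson mean-field state [3] and arrived at

$$W_k=\frac{\gamma_k}{1+\varepsilon_k}=\tan\left(\tfrac12\arcsin\gamma_k\right),\qquad \gamma_k=\tfrac12(\cos k_1+\cos k_2),\quad \varepsilon_k=\sqrt{1-\gamma_k^2}.\tag{1}$$

They showed that $W$ is optimal in an approximation which lets the overlap loops intersect, and their Monte Carlo energy at $S=1/2$ was $-0.6688J$ per site. Other analytic treatments rest on a $1/N$ expansion [4], the Gutzwiller approximation [5], or a valence-bond mean field that leads back to (1) [6]. Lou and Sandvik [7] optimized all the amplitudes numerically at $S=1/2$, finding an $r^{-3}$ decay and an energy error of about 0.06%. Néel order in the exact ground state has recently been proved [8]. To our knowledge, however, the variational problem has not been solved analytically with the constraint kept exactly.

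In this letter we solve it through order $1/S$, the first order at which (1) fails. Let $\int_k$ denote the average over the Brillouin zone, and define

$$w^*_k=\frac{\tan\left(\frac12\arcsin\gamma_k+\rho_k/8S\right)}{\tan\left(\frac\pi4+1/8S\right)},\qquad \rho_k=\int_q\frac{\gamma_k-\gamma_q\gamma_{k-q}}{\varepsilon_q\,\varepsilon_{k-q}}.\tag{2}$$

The denominator of $w^*$ only fixes the normalization. Put $J=1$. Let $e(w)$ be the energy per bond of the exactly projected state, and $e_0$ that of the true ground state. The second-order spin-wave value [9] is $e_{\rm sw}=-(S+c/2)^2$, with $c=1-\int_k\varepsilon_k$. We prove the following as $S\to\infty$.

1) *The new amplitude is strictly better.* There is a constant $b$ such that $e(w^*)=e_{\rm sw}+b/S+o(1/S)$, and

$$e(W)-e(w^*)=\frac{\kappa}{S}+o(1/S),\qquad \kappa=\frac1{32}\int_k\frac{(\rho_k-\gamma_k)^2}{\varepsilon_k}>0.\tag{3}$$

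2) *It is the optimum.* Let $w$ be any amplitude, possibly depending on $S$, in the class $\mathcal A$ of Section (A). Then $e(w)\ge e(w^*)-o(1/S)$. If $e(w)\le e(w^*)+o(1/S)$, then $\|w-w^*\|_2=o(1/S)$.

3) *It is close to the exact ground state.* We have $0\le e(w^*)-e_0=O(1/S)$, a relative error of order $S^{-3}$.

The method builds on earlier ideas. Infrared bounds and Schwinger–Dyson equations for hard-core models go back to Salmhofer and Seiler [10]. Reflection positivity for dimers, including long-range ones, was developed in [11]. Asymptotic expansions were first derived from infrared bounds in [12]. What is new here is the evaluation of the projection at order $1/S$ and the optimum that follows from it.

The Hamiltonian is $H=\sum_{\langle xy\rangle}\mathbf S_x\cdot\mathbf S_y$ on an $L\times L$ torus, with $L$ even and sublattices $A,B$. We write $n=2S$. A lattice function $f(x)$ has Fourier transform $f_k$ and real-space norms $\|f\|_1,\|f\|_2$. Products of such functions are convolutions, $(fa)_x=\sum_yf(x-y)a_y$, and $(f,a)=\sum_xf(x)a_x$. The limit $L\to\infty$ is taken first, and all statements hold for every limit point. Constants hidden in $\lesssim$ and $O$ do not depend on $S$ or on lattice positions. The exponent $\delta>0$ may decrease from line to line.

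## (A) The projected states

After the usual rotation by $\pi$ on $B$, a singlet is created by $z_x\cdot z_y$, where $z_x=(b^\dagger_{x\uparrow},b^\dagger_{x\downarrow})$. Let $P_G$ project onto $n$ bosons per site. For a function $F$ of the $z$'s, put

$$|F\rangle=\frac{P_G\,F\,G|0\rangle}{\|P_G\,G|0\rangle\|},\qquad G=\exp\Big(\tfrac12\sum_{x,y}w(x-y)\,z_x\cdot z_y\Big),\tag{4}$$

with $w$ periodized on the torus. The RVB state is $\Phi=|1\rangle$.

Fix $\alpha\in[1,2)$ and a large $K$. The class $\mathcal A$ consists of the $w$ with three properties.

(i) $w\ge0$, $\sum_x w(x)=1$ and $w(1,0)\ge1/K$. Also $w$ vanishes on even sites and has the symmetry of the square.

(ii) $1-|w_k|\ge\varepsilon_k^\alpha/K$.

(iii) Reflection positivity: the kernel $w(x_1+y_1-1,\,x_2-y_2)$ on $x_1,y_1\ge1$ is positive semidefinite.

For suitable $K$ and $\alpha$, the class contains any given normalized power law $|x|^{-s}$ on odd sites with $2<s<4$; see [11,13] for (iii).

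Two other forms of (iii) will be needed. Take the Fourier transform in $x_2$. By the moment theorem, (iii) says that for each $k_2$

$$w(x_1;k_2)=\int_{-1}^1\lambda^{x_1-1}\,dm(\lambda)\quad(x_1\ge1),\qquad m\ge0.$$

Periodizing replaces $\lambda^{x_1-1}$ by $(\lambda^{x_1-1}+\lambda^{L-x_1-1})/(1-\lambda^L)$. The couplings between two halves of the torus therefore also form a positive semidefinite matrix.

Summing over $x_1$ instead, with $\chi=\cos k_1$, gives

$$w_k=\text{const}+\int\frac{2(\chi-\lambda)}{1-2\lambda\chi+\lambda^2}\,dm(\lambda).$$

So $w_k$ is a *Pick function* of $\chi$: it is real on $(-1,1)$ and continues analytically to the upper half-plane with nonnegative imaginary part. Conversely, by Nevanlinna's representation [14], every such function that is continuous on $[-1,1]$ has this form.

We now check that $W,w^*\in\mathcal A$ for every $S$. Let $h(x)=\int_ke^{ikx}/\varepsilon_k$, which lives on even sites. With $d,d'$ running over the four unit vectors,

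$$\rho(x)=\frac1{32}\sum_{d,d'}\big[h(x+d)-h(x+d')\big]^2.\tag{5}$$

Indeed, these differences have bounded Fourier transforms, and the convolution theorem gives (2). Thus $\rho(x)$ is the variance of $h$ over the neighbors of $x$. Since $\rho_{k=0}=1$, it is a probability distribution on the odd sites.

Suppose $\rho(x)=0$ for all $|x|>1$. Then $h$ is constant on the even sites other than the origin, hence zero there. This is impossible, because $1/\varepsilon$ is not constant. So $\rho\ne\gamma$ and $\kappa>0$.

To prove (iii) for $\rho$, write

$$\frac1\varepsilon=\frac2\pi\int_0^1\frac{d\tau}{\sqrt{1-\tau^2}\,(1-\tau^2\gamma^2)}.$$

Here $(1-\tau^2\gamma^2)^{-1}$ is the restriction of $(1-\tau\gamma)^{-1}$ to even sites. Integrating over $k_1$ shows that, on even sites with $x_1\ge0$, $h$ is a positive mixture of the functions $e^{-Ex_1+iqx_2}$ with $\cosh E\ge2-\cos q$.

Insert this in (5). On odd sites with $x_1\ge1$, $\rho$ becomes a mixture of the functions $e^{-(E+E')x_1+i(q+q')x_2}$, with the extra weight

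$$\tfrac12(\sinh E\sinh E'-\sin q\sin q')+\tfrac14(\cosh E-\cos q)(\cosh E'-\cos q').$$

This weight is nonnegative, since $\sinh E\ge|\sin q|$. The indicator of the odd sites is $\frac12[1+(-1)^{x_1-1}(-1)^{x_2}]$. Hence $\rho$ is a positive mixture of terms $\lambda^{x_1-1}e^{iqx_2}$ with real $\lambda$, which gives (iii).

Both $\arcsin$ and $\tan$ preserve the upper half-plane. For real $k$, the argument of the tangent in (2) has modulus at most $\pi/4+1/4<\pi/2$. So $W$ and $w^*$ are Pick functions of $\chi$, and they obey (iii).

The Taylor series of $\tan$ and $\arcsin$ are odd, with nonnegative coefficients. Hence $w^*(x)\gtrsim W(x)\ge0$. Together with $1-|W|\ge\varepsilon/2$, this gives (i) and (ii). The same series give

$$\|n(w^*-W)-D_0\|_1\lesssim\frac1n,\qquad D_{0,k}=\frac{\rho_k-\gamma_k}{2(1+\varepsilon_k)}.\tag{6}$$

Finally, the coefficient of $\gamma^m$ in $W$ is $O(m^{-3/2})$, and $\gamma^m$ is the law of an $m$-step random walk. For $R\ge2$ it follows that

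$$\sum_{|x|>R}W(x)\lesssim\frac1R,\qquad\sum_xW(x)\min(|x|,R)\lesssim\log R.\tag{7}$$

## (B) The bound on the fluctuations

Let $w\in\mathcal A$. Attach to each site a monomial $M_x$ in $z_x$ and a vector $\zeta_x\in\mathbb C^2$. Let $\mathcal Z$ be the squared norm of

$$P_G\prod_x\Big[M_x\,e^{\bar\zeta_x\cdot z_x-|\zeta_x|^2/2}\Big]\exp\Big(\tfrac12\sum_{x,y}w(x-y)(z_x-\zeta_x)\cdot(z_y-\zeta_y)\Big)|0\rangle.$$

Cut the torus into two halves along lines that bisect bonds. By (iii), the factor coupling the halves is a sum of terms, each a real polynomial in $z-\zeta$ on the left times the same polynomial on the right. The projection and the scalar product both factorize. Therefore

$$\mathcal Z=\sum_{i,j}X_{ij}(\text{left data})\,X_{ij}(\text{right data}),$$

and conjugating the $\zeta$'s conjugates $X_{ij}$.

The Schwarz inequality now gives the chessboard estimate [13]: $\mathcal Z\le\prod_x\mathcal Z_x^{1/L^2}$. In $\mathcal Z_x$ every site carries $M_x$, one sublattice carries $\zeta_x$, and the other carries $\bar\zeta_x$.

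In such a homogeneous pattern the dependence on $\zeta$ cancels identically. To bound the monomials, fix a nearest-neighbor dimer covering. Multiplying $G$ by $z_{x\uparrow}z_{y\uparrow}$ on a dimer is the same as differentiating with respect to the weight of the up-spin bond $xy$. That bond occurs at most $n$ times, and all coefficients are nonnegative. So each such factor, of either spin, costs at most $Kn$ in norm.

Put $j=\bar\zeta-w\zeta=(1-w)\,\mathrm{Re}\,\zeta-i(1+w)\,\mathrm{Im}\,\zeta$. Any source $j$ with zero sum on each sublattice is of this form. For a monomial $M$ of degree $m$ we obtain

$$\big\||M\,e^{(j,z)}\rangle\big\|\le(Kn)^{m/2}\exp\Big(\frac1{2L^2}\sum_{k\ne0,\boldsymbol\pi}\frac{|j_k|^2}{1-|w_k|}\Big),\qquad\boldsymbol\pi=(\pi,\pi).\tag{8}$$

Let $Z_A,Z_B$ be the sublattice averages of $z$, and let $\xi_x$ be $z_x$ minus the average on its own sublattice. Fix $t>2$ with $\alpha t/(t-2)<2$, and set $\|f\|_*=(\int_k|f_k|^t)^{1/t}$. Apply (ii), Hölder's inequality and Cauchy's formula to (8). For summable $f_1,\dots,f_r$, as $L\to\infty$,

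$$\Big\|\Big|M\prod_{i=1}^r(f_i,\xi)\Big\rangle\Big\|\lesssim n^{m/2}\prod_{i=1}^r\|f_i\|_*.\tag{9}$$

Here each $\xi$ stands for one of its two components, and $M$ may include factors $Z_A,Z_B$. In short, $z$ and $Z$ count as $\sqrt n$, while $\xi$ counts as 1.

Let $\boldsymbol\sigma_x=\mathbf S_x$ on $A$ and $-\mathbf S_x$ on $B$, and let $\bar{\boldsymbol\sigma}$ be its average over the torus. With Pauli matrices $\boldsymbol\tau$, transposed on $B$,

$$\boldsymbol\sigma_x|F\rangle=\tfrac12\big|z_x\boldsymbol\tau(wz)_xF+z_x\boldsymbol\tau\partial_xF\big\rangle.$$

The leading term $Z_A\boldsymbol\tau Z_B$ is the same at every site, so it cancels in $\boldsymbol\sigma_x-\bar{\boldsymbol\sigma}$. A derivative at worst replaces a $\xi$ by a $z$. Hence each application of $\boldsymbol\sigma_x-\bar{\boldsymbol\sigma}$ multiplies the bound (9) by at most $O(\sqrt n)$. Separating the terms linear and quadratic in $\xi$ also gives

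$$\|(f,\boldsymbol\sigma-\bar{\boldsymbol\sigma})\Phi\|\lesssim\sqrt n\,\|f\|_*+\|f\|_1.\tag{10}$$

**The local frame.** Let $L\to\infty$ along a sequence on which the scalar products of all vectors $\mathcal O|F\rangle$ converge. Here $\mathcal O$ is a product of components of the $\boldsymbol\sigma_x$ and $\bar{\boldsymbol\sigma}$, and $F$ is a monomial in the $z_x,Z_A,Z_B$. Sums with summable coefficients pass to the limit by (8). In the resulting Hilbert space, the components of $\bar{\boldsymbol\sigma}$ commute with each other and with all the spins.

Let $\mathcal U\in SU(2)$ be the shortest rotation that turns $\bar{\boldsymbol\sigma}$ to the positive 3-axis. Use the rotation about the 2-axis if $\bar{\boldsymbol\sigma}$ points along the negative 3-axis, and the identity if $\bar{\boldsymbol\sigma}=0$. Replace $z_x$ by $\mathcal Uz_x$ on $A$ and by $\bar{\mathcal U}z_x$ on $B$.

This changes neither $\Phi$ nor $H$. By the spectral theorem, any identity valid for each fixed global rotation remains valid. A unit translation reverses the 2-component of $\bar{\boldsymbol\sigma}$ and so conjugates $\mathcal U$. Expectations in the new frame therefore have all the lattice symmetries.

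In this frame we introduce Holstein–Primakoff bosons,

$$N_x=b^\dagger_{x\downarrow}b_{x\downarrow}=a_x^\dagger a_x,\qquad b^\dagger_{x\uparrow}b_{x\downarrow}=\sqrt{n-N_x}\;a_x,$$

regarding the spin states as the lowest $n+1$ levels of an oscillator. With $m=|\bar{\boldsymbol\sigma}|$,

$$|\boldsymbol\sigma_x-\bar{\boldsymbol\sigma}|^2=S+(S-m)^2+2mN_x\ \ge\ SN_x/8.\tag{11}$$

The inequality follows by treating $m\ge S/2$ and $m<S/2$ separately.

Thus (9) survives the application of any power of $N_x$, and hence of any monomial in $a,a^\dagger$ of fixed degree. Below, a vector is called $O(\cdot)$ when its bound survives in this sense. In particular, *all moments of $N_x$ in $\Phi$ are bounded uniformly in $S$*.

**The true ground state.** The same moment bound holds for the ground state $\Psi$, which is a unique singlet [15]. Gaussian domination [16] states that, for real $g$ of zero sum,

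$$H-(g,\sigma^3)\ge E_0-\tfrac18\big(g,(1-\gamma)^{-1}g\big).$$

We use exponential weights, in the manner of Davies [17]. For real $f$ of zero sum with $\|f\|_2\le2$, put $f_s=e^{-sS\sqrt{1-\gamma}}f$ and $\Psi_s=e^{(f_s,\sigma^3)}\Psi$.

The vector $\Psi_s$ is an eigenvector of $e^{(f_s,\sigma^3)}He^{-(f_s,\sigma^3)}$ with eigenvalue $E_0$. The Hermitian part of this operator is $H$ with each transverse coupling multiplied by $\cosh(f_s(x)+f_s(y))$. So the energy of $\Psi_s$ exceeds $E_0$ by $O(S^2\|f_s\|_2^2)$. Taking $g=-df_s/ds$ gives

$$-\frac d{ds}\log\|\Psi_s\|^2\lesssim S^2\|f_s\|_2^2,\qquad\text{hence}\qquad\log\langle e^{2(f,\sigma^3)}\rangle\lesssim S\big(f,(1-\gamma)^{-1/2}f\big).$$

Choose $f(y)=\pm S^{-1/2}(\delta_{xy}-L^{-2})$. By isotropy, $\langle[\mathbf e\cdot(\boldsymbol\sigma_x-\bar{\boldsymbol\sigma})]^{2p}\rangle\lesssim S^p$ for every unit vector $\mathbf e$ and fixed $p$.

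Now pass to the local frame and average over $\mathbf e$. The averaged operator is diagonal in $N_x$, and by Jensen's inequality it is at least $(|\boldsymbol\sigma_x-\bar{\boldsymbol\sigma}|^2/3)^p$. The moment bound follows from (11).

## (C) The expansion of the energy

This section uses only the lattice symmetries and the bounded moments, so it applies to $\Phi$ and $\Psi$ alike. Expanding the square roots on a bond gives

$$\langle\mathbf S_x\cdot\mathbf S_y\rangle=-S^2+S\langle H_2\rangle+\langle H_4\rangle+\langle H_6\rangle/n+O(n^{-2}),$$

where

$$\begin{aligned}H_2&=N_x+N_y-a_xa_y-a_x^\dagger a_y^\dagger,\\ H_4&=-N_xN_y+\tfrac14[(N_x+N_y)a_xa_y+\text{h.c.}],\\ H_6&=\tfrac1{16}[(N_x-N_y)^2a_xa_y+\text{h.c.}].\end{aligned}$$

Define $Q_x=a_x-(Wa^\dagger)_x$. The spin-wave vacuum $\Omega$ is the Gaussian state with $Q_x\Omega=0$. Its contractions $\langle aa^\dagger\rangle_0$, $\langle a^\dagger a\rangle_0$ and $\langle aa\rangle_0$ have symbols $1/(1-W^2)$, $W^2/(1-W^2)$ and $W/(1-W^2)$. Colons denote Wick ordering with respect to $\Omega$.

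Put $\nu=\langle N_x\rangle_0$. On a bond, $\langle a_xa_y\rangle_0=\nu+c/2$, and Wick's theorem gives

$$H_2=-c\,+:\!H_2\!:\,,\qquad H_4=-\frac{c^2}4+\frac c2:\!H_2\!:+:\!H_4\!:\,.$$

The identities $(1+\varepsilon)(1+W^2)=2$ and $(1+\varepsilon)W=\gamma$ turn $\langle:\!H_2\!:\rangle$ into a square. We find

$$e=e_{\rm sw}+\Big(S+\frac c2\Big)\big\langle Q_x^\dagger\,((1+\varepsilon)Q)_x\big\rangle+\langle:\!H_4\!:\rangle+\frac{\langle H_6\rangle}n+O(n^{-2}).\tag{12}$$

The quartic term is also controlled by $Q$. As a polynomial in commuting variables, $H_4$ vanishes when $\mathcal B=a_x-a_y^\dagger$ and its conjugate vanish. Hence $:\!H_4\!:\;=\;:\!\mathcal BY\!:+\,\text{h.c.}$ for a cubic polynomial $Y$ on the bond.

Write $\mathcal B=Q_x+(f,a^\dagger)$, where $f(s)=W(x-s)-\delta_{sy}$ satisfies $|f_k|\lesssim\varepsilon_k$. For $\mu>0$,

$$a^\dagger=(1-W^2+\mu)^{-1}(Q^\dagger+WQ+\mu a^\dagger).$$

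It follows that $\mathcal B=(\beta_\mu,Q)+(\beta'_\mu,Q^\dagger)$, up to a linear form in $a^\dagger$ whose symbol is $O(\mu)$. The kernels $\beta_\mu,\beta'_\mu$ are summable. Since $1-W^2\ge\varepsilon$, their symbols are bounded uniformly in $\mu$.

By translation invariance, a linear form with symbol bounded by $C$ gives a vector of norm at most $C$ times that of a single term. The remainder therefore drops out as $\mu\to0$. In that limit, commuting $(\beta_\mu,Q)$ through $:\!Y\!:$ produces exactly the contractions that Wick ordering subtracts. Thus

$$\langle:\!\mathcal BY\!:\rangle=\lim_{\mu\to0}\Big[\langle:\!Y\!:(\beta_\mu,Q)\rangle+\langle(\beta'_\mu,Q^\dagger):\!Y\!:\rangle\Big].\tag{13}$$

With $X=\langle Q_x^\dagger Q_x\rangle^{1/2}$, this gives $|\langle:\!H_4\!:\rangle|\lesssim X$. Equation (12) then yields

$$e\ge e_{\rm sw}+SX^2-O(X)-O(1/S).\tag{14}$$

Two consequences will be used. First, $e_0\ge e_{\rm sw}-O(1/S)$. Second, any $w\in\mathcal A$ with $e(w)\le e_{\rm sw}+O(1/S)$ has $X\lesssim1/n$.

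## (D) The effect of the constraint

We now compute $Q_x\Phi$. Throughout this section we assume that

$$w\in\{W,w^*\},\qquad\text{or}\qquad w\in\mathcal A\ \text{ and }\ X\lesssim1/n.\tag{15}$$

Let $u_x$, $U_{A}$, $U_B$ and $\varphi_x$ be the up components of $z_x$, $Z_A$, $Z_B$ and $\xi_x$ in the local frame. Put $\Delta=U_AU_B-n$. Let $\psi_x=U_B\varphi_x$ on $A$ and $\psi_x=U_A\varphi_x$ on $B$. For $x,y$ on opposite sublattices,

$$u_xu_y-n=\Delta+\psi_x+\psi_y+\varphi_x\varphi_y.$$

The constraint says that $u_x\,\partial/\partial u_x$ acts as $n-N_x$. Apply it to $FG$, with $F$ a polynomial in finitely many $u$'s and in $U_A,U_B$. Writing $v=w-W$, we obtain the exact equation

$$\big|[\Delta+((1+W)\psi)_x]F\big\rangle=-N_x|F\rangle-|u_x\partial_xF\rangle-\big|[\varphi_x(w\varphi)_x+(v\psi)_x]F\big\rangle.\tag{16}$$

Here $\partial_x$ does not act on $U_A,U_B$, since those terms vanish as $L\to\infty$.

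Average (16) over a box whose size tends to infinity. The derivative term disappears, and so do the $\psi$ terms, by (9). Hence $\Delta$ counts as 1 in (9), and $|u_xu_y-n\rangle=O(\sqrt n)$.

A second exact equation comes from applying $b^\dagger_{x\uparrow}b_{x\downarrow}$ to $G$. On a site with $n-1$ bosons, $b^\dagger_\downarrow$ acts as $a^\dagger(n-N)^{-1/2}b^\dagger_\uparrow$. Therefore

$$a_x\Phi=\sum_yw(x-y)\,a_y^\dagger\,[(n-N_x)(n-N_y)]^{-1/2}\,|u_xu_y\rangle.$$

On $N_x,N_y\le n-1$, the inverse square root equals $1/n+(N_x+N_y)/2n^2+O((N_x+N_y)^3/n^3)$. So

$$n(a-wa^\dagger)_x\Phi=\sum_yw(x-y)\,a_y^\dagger\Big[\tfrac12(N_x+N_y)\Phi+|u_xu_y-n\rangle\Big]+O(n^{-1/2}).\tag{17}$$

In particular $(a-wa^\dagger)_x\Phi=O(n^{-1/2})$.

The commutation relations give $\eta:=\|v\|_2\le\|(va^\dagger)_x\Phi\|$. In either case of (15) we conclude that $X,\eta\lesssim n^{-1/2}$.

Since $\sum v=0$ and $v\ge-W$, (7) gives $\|v\|_1\lesssim R\eta+1/R$. Optimizing $R$ and interpolating,

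$$\|v\|_1\lesssim\eta^{1/2},\qquad\theta:=\sqrt n\,\|v\|_*\lesssim(n\eta)^{1/2}\eta^{1/t}\lesssim n^{1/4}.\tag{18}$$

**The Gaussian limit.** For every monomial $Y$ in $a,a^\dagger$ of fixed degree, uniformly in the positions,

$$\langle Y\rangle=\langle Y\rangle_0+O(n^{-\delta}).\tag{19}$$

To prove this, write the leftmost factor of $Y$ as

$$a=\sum_{m<M}W^{2m}(Q+WQ^\dagger)+W^{2M}a,\qquad M=\lfloor n^{1/4}\rfloor,$$

or as the adjoint of this expression. Let $Q^\dagger$ act to the left, and commute $Q$ to the right. These terms cost $O(MX)$. The commutators equal the contractions of $\Omega$ up to $O(1/M)$.

The transverse components of $\bar{\boldsymbol\sigma}$ vanish in the local frame. So (10) bounds the last term by $O(\|W^{2M}\|_*+n^{-1/2})$, and $\|W^{2M}\|_*\lesssim M^{-2/t}$. Induction on the degree proves (19).

**Solving the constraint.** The inverse of $1+W$ is $(1+V)/2$, where

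$$V=\frac{1-W}{1+W}=\sqrt{\frac{1-\gamma}{1+\gamma}}.$$

This kernel is not summable, so we regularize it:

$$V_T=\sqrt{1-\gamma}\int_0^T\frac{e^{-\tau(1+\gamma)}}{\sqrt{\pi\tau}}\,d\tau,\qquad C_T=\frac{1+V_T}2,\qquad r_T=1-(1+W)C_T.$$

Then $\sum_xC_T(x)=\frac12$ and $r_T=\frac12(1-W)\,\mathrm{erfc}\sqrt{T(1+\gamma)}$.

The kernel of $\sqrt{1-\gamma}$ is summable. That of $e^{-\tau(1+\gamma)}$ is the lattice heat kernel times the sign $(-1)^{x_1+x_2}$. The gradient of the heat kernel has $\ell^1$ norm $O(\min(1,\tau^{-1/2}))$. Put $\Lambda_{xy}(s)=C_T(x-s)+C_T(y-s)$. For $T\ge2$ and odd $x-y$, these facts give

$$\begin{gathered}\|r_T\|_*\lesssim T^{-1/t},\qquad\sup_x|V_T(x)-V(x)|\lesssim T^{-1/2},\\ \|C_T\|_1\lesssim\sqrt T,\qquad\|\Lambda_{xy}\|_1\lesssim\min(|x-y|\log T,\sqrt T).\end{gathered}\tag{20}$$

Convolving (16) with $C_T$ gives

$$\begin{aligned}\big|(\tfrac12\Delta+\psi_x)F\big\rangle={}&|(r_T\psi)_xF\rangle\\&-\sum_sC_T(x-s)\Big\{N_s|F\rangle+|u_s\partial_sF\rangle+\big|[\varphi_s(w\varphi)_s+(v\psi)_s]F\big\rangle\Big\}.\end{aligned}\tag{21}$$

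We use this equation at two scales.

First take $T=n^{1/4}$. With $F=1$, the bounds (9), (18) and (20) give $|\psi_x\rangle=O(n^{1/2-\delta})$. Hence $|u_xu_y-n\rangle=O(n^{1/2-\delta})$.

With $F=\psi_y$ we have $u_s\partial_sF=\delta_{sy}(n+\Delta+\psi_y)$. Therefore

$$|\psi_x\psi_y\rangle=-nC_T(x-y)\Phi+O(n^{1-\delta}).$$

On opposite sublattices $\psi_x\psi_y=(n+\Delta)\varphi_x\varphi_y$, so

$$|\varphi_x\varphi_y\rangle=-\tfrac12V(x-y)\Phi+O(n^{-\delta}).\tag{22}$$

From now on take $T=n^t$, so that the $r_T$ term is $O(n^{-1/2})$. Add (21) at $x$ and at $y$, with $F=1$. Use (22), $\sum_s\Lambda_{xy}(s)=1$ and $\int_kW_kV_k=1-V(0)$. The bracket in (17) becomes

$$-\tfrac12\big[(V_TN)_x+(V_TN)_y+V(x-y)+V(0)-1\big]\Phi+O\big(\|\Lambda_{xy}\|_1(n^{-\delta}+\theta)\big).$$

The projection thus acts as a weak Coulomb interaction between the spin deviations.

Split the weight in (17) as $w=W+v$. By (7) and (20), the $W$-average of $\|\Lambda_{xy}\|_1$ is $O(\log^2n)$. The $v$ part is $O(\|v\|_1n^{1/2-\delta})$. With (18), we obtain

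$$n(a-wa^\dagger)_x\Phi=R^0_x\Phi+O\big(n^{-\delta}(1+\sqrt{n\eta})\big),\tag{23}$$

where

$$R^0_x=-\frac12\sum_yW(x-y)\,a_y^\dagger\big[(V_TN)_x+(V_TN)_y+V(x-y)+V(0)-1\big].$$

The absolute values of the coefficients of $R^0_x$ sum to $O(\log^2n)$. By (19), expectations containing a fixed number of such factors may be evaluated in $\Omega$, with error $o(1)$.

The vector $R^0_x\Omega$ converges as $T\to\infty$. To see this, note that $(V_TN)_x\Omega$ is a two-magnon vector, since $\sum_xV_T(x)=0$. Its squared norm is

$$\int_kV_{T,k}^2\int_q\frac{(\varepsilon_q-\varepsilon_{k-q})^2+(\gamma_q+\gamma_{k-q})^2}{8\,\varepsilon_q\varepsilon_{k-q}}.$$

The numerator is $O(|k-\boldsymbol\pi|^2)$, which cancels the singularity of $V^2$. Dominated convergence applies, and $a_y^\dagger$ is bounded on two-magnon vectors.

It follows that $\|R_x^0\Phi\|\lesssim1$. If $X\lesssim1/n$, then (23) gives $n\eta\lesssim1+n^{-\delta}\sqrt{n\eta}$, and so $n\eta\lesssim1$. For $W$ and $w^*$ the same bound holds by (6). The error in (23) is therefore $O(n^{-\delta})$.

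## (E) The proof of the optimization

The vector $R^0_x\Omega$ has a one-magnon part and a three-magnon part. The amplitude can compensate the former.

To find the one-magnon part, contract $a_y^\dagger$ with either factor of $N_s$, and use $a_s\Omega=(Wa^\dagger)_s\Omega$. For $T\to\infty$ the result is $-\frac12(Ia^\dagger)_x\Omega$, with

$$\begin{aligned}I_k&=\int_qV_{k-q}\left[(W_k+W_q)\frac{W_q^2+W_qW_k}{1-W_q^2}+W_q+W_k\right]-W_k\\&=\int_qV_{k-q}\,\frac{(W_k+W_q)(1+W_kW_q)}{1-W_q^2}-W_k.\end{aligned}$$

We now use $2W=\gamma(1+W^2)$, $1-W^2=\varepsilon(1+W^2)$ and $V=(1-\gamma)/\varepsilon$. They give

$$I_k=\frac{1+W_k^2}2\left[\int_q\frac{(1-\gamma_{k-q})(\gamma_k+\gamma_q)}{\varepsilon_q\varepsilon_{k-q}}-\gamma_k\right]=\frac{\rho_k-\gamma_k}{1+\varepsilon_k}=2D_{0,k}.\tag{24}$$

The terms odd under $q\to q+\boldsymbol\pi$ have dropped out. As a check, $I_k$ vanishes at $k=0$, as rotational invariance requires.

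Put $R_x=R^0_x+(D_0a^\dagger)_x$. By (24), $R_x\Omega$ converges to a pure three-magnon vector, which does not depend on $w$. Equations (6) and (23) combine into

$$nQ_x\Phi=(Da^\dagger)_x\Phi+R_x\Phi+o(1),\qquad D=n(w-w^*).\tag{25}$$

For $W$ and $w^*$, this shows that $X\lesssim1/n$. So in all cases of (15), the norms $\|(Da^\dagger)_x\Phi\|$, $\|(Da)_x\Phi\|$ and $\|D\|_2$ are bounded.

We claim that $(Da^\dagger)_x\Phi$ is asymptotically orthogonal to every $R_y\Phi$, and to $Y\Phi$ for every fixed Wick-ordered cubic $Y$. The vectors $Q^\dagger Q^\dagger Q^\dagger\Omega$ span a dense subspace of the three-magnon space. By (19), it therefore suffices to treat $Q^\dagger Q^\dagger Q^\dagger\Phi$.

In $\langle QQQ\,(Da^\dagger)_x\rangle$, commute $(Da^\dagger)_x$ to the left. The result is bounded by

$$\|(Da)_x\Phi\|\,\|QQQ\Phi\|+3\|D\|_2\max|\langle QQ\rangle|.$$

This tends to zero by (19), which proves the claim.

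We can now evaluate $n$ times each term of (12).

The sextic term tends to $\langle H_6\rangle_0$. In the quadratic term, the cross terms of (25) vanish, and the $R^\dagger R$ term has a limit independent of $w$.

For the quartic term, first keep $\mu=\mu_0$ fixed in (13). The kernels are summable, so (25) may be inserted. The $D$ term drops out by the claim, and the limit is again independent of $w$.

It remains to remove $\mu_0$. For $\mu<\mu_0$, the symbols of $\beta_\mu-\beta_{\mu_0}$ and $\beta'_\mu-\beta'_{\mu_0}$ are $O(\mu_0/(\varepsilon_k+\mu_0))$. Use translation invariance to move these kernels onto $:\!Y\!:$. Since $nX\lesssim1$, the squared error is at most a constant times

$$\int\Big(\frac{\mu_0}{\varepsilon_k+\mu_0}\Big)^2dm_n(k).$$

Here $m_n$ is the sum of the spectral measures of the translates of $:\!Y\!:\Phi$ and of $:\!Y\!:^\dagger\Phi$. By (19), $m_n$ converges weakly to its value in $\Omega$, which is absolutely continuous. The error therefore vanishes if we let $n\to\infty$ and then $\mu_0\to0$.

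Collect the $w$-independent limits into a constant $2b$. For every $w$ obeying (15),

$$n\,[e(w)-e_{\rm sw}]=2b+\tfrac12\big\langle(Da)_x\,((1+\varepsilon)Da^\dagger)_x\big\rangle+o(1).\tag{26}$$

For $w=w^*$ we have $D=0$, so $e(w^*)=e_{\rm sw}+b/S+o(1/S)$. For $w=W$ we have $D\to-D_0$ in $\ell^1$. By (19), the second term of (26) then tends to

$$\frac12\int_k\frac{(1+\varepsilon_k)\,D_{0,k}^2}{1-W_k^2}=\frac1{16}\int_k\frac{(\rho_k-\gamma_k)^2}{\varepsilon_k}=2\kappa.$$

This proves statement 1).

For statement 2), we need only consider $w\in\mathcal A$ with $e(w)\le e(w^*)+1/S$. Such a $w$ obeys (15), by (14). The second term of (26) is at least $\frac12\|D\|_2^2$, so

$$e(w)-e(w^*)\ge S\,\|w-w^*\|_2^2-o(1/S).\tag{27}$$

This gives both the optimality and the uniqueness.

Statement 3) follows from statement 1), the lower bound $e_0\ge e_{\rm sw}-O(1/S)$ and the variational principle. By (3), the energy error of the Chen–Xiu state is exactly of order $1/S$.

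## (F) The correlations and the excited states

The Gaussian limit (19) also gives the spin correlations of both $W$ and $w^*$. Uniformly in $x\ne0$,

$$(-1)^{x_1+x_2}\langle\mathbf S_0\cdot\mathbf S_x\rangle=S^2-2S\nu+S\int_ke^{ikx}\,\frac{1+\gamma_k}{\varepsilon_k}+O(S^{1-\delta}).\tag{28}$$

To this order, (28) agrees with the loop approximation of [2], which is thereby justified. The staggered magnetization, defined as the square root of the long-distance correlation, is $S-\nu+O(S^{-\delta})$. Here $\nu\approx0.197$ is the spin-wave reduction [9].

For the excitations, take $\mathcal O=\sum_xf(x)S^3_x$, where $f\neq0$ is real and finitely supported, with $f_{\boldsymbol\pi}=0$. By (28) and isotropy,

$$\langle\mathcal O^2\rangle=\frac S3\int_kV_k|f_k|^2+o(S),\qquad\tfrac12\langle[\mathcal O,[H,\mathcal O]]\rangle=-\frac43\,e(w)\int_k(1-\gamma_k)|f_k|^2.$$

Their ratio is the Feynman energy of the wave packet $\mathcal O\Phi$. Up to $o(S)$, it is the average of $4S\varepsilon_k$ with weight $V_k|f_k|^2$. The linear, gapless dispersion is thus recovered at leading order within the singlet state. We do not obtain the velocity renormalization.

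In conclusion, the exact Gutzwiller projection shifts the best RVB amplitude from (1) to the closed form (2). The new state has a strictly lower energy at large $S$. It is the unique optimum in $\mathcal A$ through order $1/S$, and its error per bond vanishes as $S$ grows.

Two limitations remain. Amplitudes outside $\mathcal A$ are not covered. Also, although (2) defines a positive amplitude for every spin, the estimates give no threshold in $S$. We have therefore not shown that it improves on (1) at $S=1/2$, nor compared it there with the numerical optimum of [7].
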